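\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Po}{{\rm P}_{\omega}}
\newcommand{\Eo}{{\rm E}_{\omega}}
\newcommand{\var}{{\rm Var}_{\omega}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wq}{\overset{\rm wq}{\Longrightarrow}}
\newcommand{\tW}{\widetilde W}
\newcommand{\bW}{\overline W}
\newcommand{\hW}{\widehat W}
\newcommand{\bT}{\overline T}

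\begin{document}
\title[Quenched limits for hitting times and paths of RWSRE]{Weak quenched limit theorems for hitting times and paths of a random walk in a sparse random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a walk on the integers that is symmetric except at the points of a renewal process, where it is subject to a random drift. Such a walk is delayed by long gaps between the marked sites and by traps created by the drift. Weak quenched limit laws for its hitting times were known when the gaps dominate. We prove them, with weaker hypotheses in that case, also when the traps dominate and in the critical regime, where the limit combines Brownian exit times with exponential variables. In all three regimes we show that there is no strong quenched limit and we obtain weak quenched limits for the position of the walker as a process. In a strongly sparse environment the limiting path is made of reflected Brownian motions, one in each gap of a stable regenerative set, and at criticality it also pauses at points of that set.
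\end{abstract}
\maketitle

\section{Introduction}

A simple symmetric random walk on $\Z$ needs about $n^2$ steps to travel a distance $n$. A walk in Solomon's i.i.d.\ random environment \cite{Sol} can be much slower, because stretches of unfavourable drift act as traps. The random walk in a sparse random environment (RWSRE) of Matzavinos, Roitershtein and Seol \cite{MRS} has features of both. It can lose time in a long stretch of symmetric sites, and it can lose time in a trap. The annealed theory \cite{BDIMR,BDIM} shows that either effect may dominate, and that there is a critical regime in which they are comparable.

Less is known when the environment is frozen. Buraczewski, Dyszewski and Ko{\l}odziejska \cite{BDK} described the quenched law of the hitting times when the symmetric stretches dominate. We extend their theorems to all three regimes, relax their hypotheses, and pass from the hitting times to the trajectory.

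\subsection{General setting}
Let $\omega=(\omega_x)_{x\in\Z}\in(0,1)^\Z$ be a random environment with law $\P$. Under the quenched law $\Po^x$, the chain $X$ starts at $x$ and moves from $y$ to $y+1$ with probability $\omega_y$, and to $y-1$ otherwise. We write $\Po=\Po^0$ and denote by $\PP$ the annealed law, that is, the joint law of $(\omega,X)$. Put $X_t=X_{\lfloor t\rfloor}$ and
\[
T_n=\inf\{k\ge0: X_k=n\}.
\]
If $Y_n$ is a functional of $(\omega,X)$ with values in a Polish space $E$, then $\Po[Y_n\in\cdot\,]$ is a random element of the space $\mathcal M_1(E)$ of probability measures on $E$. A \emph{strong} quenched limit theorem asserts that it converges almost surely. A \emph{weak} quenched limit theorem asserts that it converges in distribution. We write $\Rightarrow$ for convergence in distribution, $\D$ for the space of c\`adl\`ag functions on $[0,\infty)$, and $f^{\leftarrow}(t)=\inf\{s\ge0:f(s)>t\}$.

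\subsection{Independent identically distributed environment}
Suppose that the $\omega_x$ are i.i.d., that the walk is transient to the right, and that $\E[((1-\omega_0)/\omega_0)^\alpha]=1$ for some $\alpha\in(0,2)$. Under standard additional conditions, the annealed limit of $T_n$ is $\alpha$-stable \cite{KKS}, and there is no strong quenched limit \cite{Pet,PZ}. The quenched law of $n^{-1/\alpha}(T_n-\Eo T_n)$ converges in distribution to the conditional law of $\sum_j y_j(e_j-1)$ given $(y_j)$ \cite{DG,ESTZ,PS}. Here the $y_j$ form a Poisson process of trap depths and the $e_j$ are independent standard exponential variables. Peterson and Samorodnitsky \cite{PS2} extended this to the path of the walk.

\subsection{Sparse random environment}
Let $(\xi_k,\lambda_k)_{k\in\Z}$ be independent copies of a vector $(\xi,\lambda)$ with values in $\{1,2,\dots\}\times(0,1)$. Its two coordinates may be dependent. Define the marked sites by $S_0=0$ and $S_k-S_{k-1}=\xi_k$, and set
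\[
\omega_{S_k}=\lambda_k,\qquad \omega_x=1/2\ \text{ at unmarked sites},\qquad \rho_k=\frac{1-\lambda_k}{\lambda_k}.
\]
We regard the marks as part of the environment, write $\rho$ for a generic $\rho_k$, and call $(S_{k-1},S_k]$ the $k$th \emph{block}. This is the convention of \cite{MRS,BDK}. In \cite{BDIMR,BDIM} a block is paired with the drift at its left end instead, which matters only if $\xi$ and $\lambda$ are dependent.

The effect of long blocks is measured by the index $\beta>0$ in
\begin{equation}\label{eq:RV}
\P[\xi>t]\sim t^{-\beta}\ell(t),\qquad \ell\text{ slowly varying},
\end{equation}
and the effect of traps by the solution $\alpha>0$ of $\E\rho^\alpha=1$. The annealed limit theorems of \cite{BDIMR,BDIM} identify $\beta=2\alpha$ as the critical line. In \cite{BDK} it is assumed that $\beta\in(0,4)$ and (we quote the arXiv version)
\begin{equation}\label{eq:BDK}
\E\rho^{2\gamma_0}<1,\qquad \E[\xi^{\gamma_0}\rho^{3\gamma_0}]<\infty\qquad\text{for some }\gamma_0\in(\beta/4,1\wedge\beta).
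\end{equation}
This forces $\beta<2\alpha$ whenever $\alpha$ exists. It is shown there that $T_n$ has no strong quenched limit, and that its weak quenched limit is a Poisson-weighted sum of centred Brownian exit times. The thesis \cite{Kol} also contains a strong quenched central limit theorem, which concerns a different regime from ours, and \cite{Kol2} gives annealed limits for maximal local times. We know of no earlier weak quenched limit theorem for RWSRE with unbounded gaps in the critical regime, in the trap-dominated regime, or for the position, apart from environments that reduce to the i.i.d.\ case.

Several ingredients of the proofs come from earlier work. The splitting of a block crossing into a reflected walk and excursions to the left is taken from \cite{BDK}. The exponential approximation of the time spent in a trap underlies \cite{DG,ESTZ,PS}. We locate a trap by a first exceedance and then apply Kesten's tail estimate to what follows, as is done for a branching process in \cite{KKS}. The additional step here is to place a reflecting barrier at that exceedance, at a level between the scales of the two mechanisms. This separates traps from long blocks, and the remaining terms can be bounded by low moments.

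Section~\ref{sec:main} states the results and Section~\ref{sec:aux} collects estimates on the environment and on hitting times. In Section~\ref{sec:marked} we prove a functional limit theorem along the marked sites. From it we deduce the absence of a strong limit in Section~\ref{sec:absence} and the weak quenched limit laws in Section~\ref{sec:proofs}.

\section{Weak quenched limit laws}\label{sec:main}

We shall use the following condition, in which $\alpha\in(0,2)$:
\begin{equation}\label{eq:K}
\E\rho^\alpha=1,\quad \E[\rho^\alpha\log^+\rho]<\infty,\quad \E(\xi\rho)^\alpha<\infty,\quad \log\rho\text{ is non-arithmetic}.
\end{equation}
\emph{Throughout the paper one of the following four hypotheses is assumed.}
\begin{itemize}
\item[(S1)] \eqref{eq:RV} holds with $\beta\in(0,4)$, $\E\rho^\gamma<1$ for some $\gamma>\beta/2$, and $\P[\xi\rho>t]=o(\P[\xi^2>t])$.
\item[(S2)] \eqref{eq:K} and \eqref{eq:RV} hold, $\beta=2\alpha$ and $\ell(t)\to\infty$.
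\item[(C)] \eqref{eq:K} and \eqref{eq:RV} hold, $\beta=2\alpha$ and $\ell(t)\to c_\ell\in(0,\infty)$.
\item[(D)] \eqref{eq:K} holds, $\P[\xi>t]=o(t^{-2\alpha})$, and either $\E\xi<\infty$ or \eqref{eq:RV} holds.
\end{itemize}
Sparsity dominates under (S1) and (S2), the drift dominates under (D), and (C) is critical. We call the environment \emph{light} if (D) holds and $\E\xi<\infty$. If it is not light, choose $a_n$ with $n\P[\xi>a_n]\to1$. The index $\kappa\in(0,2)$, the time scale $b_n$ and two constants are given by
\[
\begin{array}{c|cccc}
 &\kappa&b_n&\sigma&c_*\\ \hline
\text{(S1), (S2)}&\beta/2&a_n^2&1&0\\
\text{(C)}&\alpha&n^{1/\alpha}&c_\ell^{1/\alpha}&c_0\\
\text{(D)}&\alpha&n^{1/\alpha}&0&c_0
\end{array}
\qquad\qquad c_0=2^\alpha\alpha\, C_RC_W\,\E[\rho^\alpha\log\rho],
\]
where $C_R,C_W>0$ are the Kesten--Goldie constants in \eqref{eq:KG} below. In a light environment put $a_n=b_n^{1/2}$. In all other cases $a_n^2/b_n\to\sigma$. The spatial scale is
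\[
m_n=\begin{cases} n\E\xi&\text{if }\E\xi<\infty,\\ n\E[\xi;\xi\le a_n]&\text{if }\E\xi=\infty,\ \beta=1,\\ a_n&\text{if }\beta<1.\end{cases}
\]
Let $c_n$ be integers with $m_{c_n}\sim n$. The phrase ``unless $\beta<1$'' refers to the first two of these cases.

The first result rules out strong limits in every regime.

\begin{thm}\label{thm:nostrong}
For $\P$-almost every $\omega$, no sequences $\mathsf a_n(\omega)>0$ and $\mathsf c_n(\omega)$ make $(T_n-\mathsf c_n)/\mathsf a_n$ converge in $\Po$-distribution to a non-degenerate limit.
\end{thm}

The weak limits are built from a pair $N=(N_1,N_2)$ of independent Poisson processes on $(0,\infty)^2$,
\[
N_1=\sum_i\delta_{(s_i,x_i)},\qquad N_2=\sum_j\delta_{(s'_j,y_j)},
\]
with intensities $\ud s\,\beta x^{-\beta-1}\ud x$ and $c_*\,\ud s\,\kappa y^{-\kappa-1}\ud y$. In a light environment we take $N_1=0$. They describe the long blocks and the traps. Independently of $N$ and of each other, take standard Brownian motions $B_i$, $i\ge0$, and standard exponential variables $e_j$. The points of $N_1$ are indexed by $i\ge1$. Let $2\vartheta_i$ be the hitting time of $1$ by $|B_i|$. Write $\P_N$ for the conditional law given $N$, and
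\[
Y_n\wq Y\qquad\text{if}\qquad \Po[Y_n\in\cdot\,]\Rightarrow\P_N[Y\in\cdot\,]\ \text{ in }\mathcal M_1(E).
\]
Put $L(t)=\sum_{s_i\le t}x_i$ if $\beta<1$, and $L(t)=t$ otherwise. Define
\[
M(t)=\sigma\sum_{s_i\le t}x_i^2(2\vartheta_i-1)+\sum_{s'_j\le t}y_j(e_j-1).
\]
Since $\kappa<2$, this is a square integrable martingale under $\P_N$.

\begin{thm}\label{thm:T}
We have
\[
\frac{T_n-\Eo T_n}{b_{c_n}}\wq
\begin{cases}
M(1)&\text{unless }\beta<1,\\
M(\zeta-)+\sigma\,(1-L(\zeta-))^2(2\vartheta_0-1)&\text{if }\beta<1,
\end{cases}
\]
where $\zeta=L^{\leftarrow}(1)$.
\end{thm}

\begin{rem}
Condition \eqref{eq:BDK} implies (S1). Indeed, $\xi\rho=(\xi\rho^3)^{1/3}\xi^{2/3}$ and $\frac1{3\gamma_0}+\frac2{3\beta}<\frac2\beta$, so by H\"older's inequality $\xi\rho$ has a moment of order greater than $\beta/2$. Under (S1), $b_{c_n}$ is asymptotic to $(\E\xi)^{-2/\beta}a_n^2$, $a_{c_n}^2$ and $n^2$ in the three cases that define $m_n$. Thus Theorems~\ref{thm:nostrong} and~\ref{thm:T} contain the four main theorems of \cite{BDK}. For independent $\xi$ and $\lambda$, the last condition in (S1) follows from the others, whereas \eqref{eq:BDK} requires a moment of $\rho$ of order greater than $3\beta/4$. Under (C) both series in $M$ are present.
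\end{rem}

We turn to the position. The points $(s_i,\sigma x_i^2)$, if $\sigma>0$, and the points $(s'_j,y_j)$ together form a Poisson process with intensity $\ud s\,\nu(\ud z)$, where
\[
\nu(\ud z)=(\sigma^\kappa+c_*)\kappa z^{-\kappa-1}\ud z.
\]
Let $\chi(z)$ equal $0$, $z\wedge1$ or $z$ according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. Set $Z=A+M$, where
\[
A(t)=\lim_{\eps\downarrow0}\Big(\sum_{s_i\le t}\sigma x_i^2\one_{\{\sigma x_i^2>\eps\}}+\sum_{s'_j\le t}y_j\one_{\{y_j>\eps\}}-t\int_\eps^\infty\chi\,\ud\nu\Big).
\]
The process $A$ depends only on $N$. For $\kappa<1$,
\[
Z(t)=\sum_{s_i\le t}2\sigma x_i^2\vartheta_i+\sum_{s'_j\le t}y_je_j
\]
is strictly increasing and unbounded, and we define
\[
\X(t)=\begin{cases}
L(s_i-)+x_i\Big|B_i\Big(\dfrac{t-Z(s_i-)}{\sigma x_i^2}\Big)\Big|&\text{if }\beta<1\text{ and }Z(s_i-)\le t<Z(s_i)\text{ for some }i,\\[2mm]
L(Z^{\leftarrow}(t))&\text{otherwise.}
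\end{cases}
\]

\begin{thm}\label{thm:X1}
Let $\kappa<1$. Except when $\beta<1$ and $\sigma=0$, the process $\X$ is continuous and
\[
\big(X_{b_nt}/m_n\big)_{t\ge0}\wq\X\qquad\text{in }(\D,J_1).
\]
When $\beta<1$ and $\sigma=0$, the same convergence holds for the vector of values at any finite set of times.
\end{thm}

In the exceptional case $\X$ has jumps, so $J_1$ convergence is impossible. If $\beta<1$ and $\sigma>0$, the scaling is diffusive: $(X_{n^2t}/n)_t\wq(\X(\sigma t))_t$. The limit crosses each gap of the range of $L$ as a Brownian motion reflected at the left end of the gap, and never re-enters it. Under (C) it also rests at each point $L(s'_j)$ for the time $y_je_j$.

For $\kappa\ge1$ we have $\E\xi<\infty$, and a centring is needed. For $\kappa>1$ let
\[
h_n=h=\E\xi^2+\frac{2\E\xi\,\E[\xi\rho]}{1-\E\rho}.
\]
For $\kappa=1$ let $h_n$ be the deterministic sequence \eqref{eq:h}, which satisfies $h_n=n^{o(1)}$.

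\begin{thm}\label{thm:X2}
Let $1\le\kappa<2$. Then
\[
\Big(\frac{h_n}{b_n\E\xi}\big(X_{nh_nt}-nt\,\E\xi\big)\Big)_{t\ge0}\wq-Z\qquad\text{in }(\D,M_1).
\]
In particular, for $\kappa>1$ and $v=\E\xi/h$, we have $((X_{nt}-vnt)/b_n)_t\wq(-vZ(t/h))_t$.
\end{thm}

Averaging over the environment gives the corresponding annealed limit theorems for the path. The case $\xi\equiv1$ falls under (D), and there we recover results of \cite{DG,ESTZ,PS,PS2}. We do not treat $\kappa\ge2$, and we do not claim that the condition on $\xi\rho$ in (S1) is necessary.

\section{Auxiliary results}\label{sec:aux}

The letter $C$ denotes constants that do not depend on $n$, and $K$ is an arbitrary fixed positive number.

\subsection{Estimates for the processes $R$ and $W$}
With empty sums equal to $0$ and empty products equal to $1$, put
\[
\Pi_{i,j}=\prod_{k=i}^j\rho_k,\qquad R_{i,j}=\sum_{k=i}^j\xi_k\Pi_{i,k-1},\qquad W_{i,j}=\sum_{k=i}^j\xi_k\Pi_{k,j}.
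\]
Let $R_i=R_{i,\infty}$ and $W_j=W_{-\infty,j}$, with generic copies $R$ and $W$. In every regime, for $0<q<\kappa$,
\[
\E\rho^q<1,\qquad \E\xi^{2q}<\infty,\qquad \E(\xi\rho)^q<\infty,
\]
the first inequality by convexity. Hence $\E R^q$ and $\E W^q$ are finite, by subadditivity if $q\le1$ and by Minkowski's inequality otherwise. In particular the walk is transient to the right.

We have $R_i=\xi_i+\rho_iR_{i+1}$ and $W_j=\rho_j(\xi_j+W_{j-1})$. Under \eqref{eq:K}, the Kesten--Goldie theorem \cite{Kes}, \cite[Theorem 4.1]{Gol} gives positive finite constants $C_R$, $C_W$ with
\begin{equation}\label{eq:KG}
\P[R>t]\sim C_Rt^{-\alpha},\qquad \P[W>t]\sim C_Wt^{-\alpha},\qquad C_W=\frac{\E\psi(W)}{\alpha\E[\rho^\alpha\log\rho]},
\end{equation}
where $\psi(w)=\E[(\rho(\xi+w))^\alpha-(\rho w)^\alpha]$.

Let $\Phi(t)=\P[\xi^2>t]$ under (S1) and (S2), and $\Phi(t)=1\wedge t^{-\alpha}$ otherwise. Then $\Phi$ is regularly varying with index $-\kappa$, $n\Phi(b_n)\to1$ and $\P[\xi^2>t]\le C\Phi(t)$. For $x>0$,
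\begin{equation}\label{eq:tails}
n\P[\xi^2>xb_n]\to\sigma^\kappa x^{-\kappa},\qquad n\P[\xi\rho>xb_n]\to0,\qquad n\P[\xi>xa_n]=O(1).
\end{equation}
Also $a_n^2=O(b_n)$.

We now fix some parameters. Take $u\in(\kappa,1\wedge2\kappa)$ if $\kappa<1$ and $u\in(\kappa,2)$ otherwise, so that $\E\xi^u<\infty$. Put
\[
r=\lfloor\sqrt n\rfloor,\qquad \theta=b_n^{4/5},\qquad \tW_k=W_k\wedge\theta.
\]
Since $n=b_n^{\kappa+o(1)}$, we have $n\theta^{v-q}b_n^{-v}=b_n^{(4(\kappa-q)-(v-\kappa))/5+o(1)}$. We may therefore fix $q<\kappa$ so close to $\kappa$ that $q>1$ if $\kappa>1$ and, with $p=q\wedge1$,
\begin{equation}\label{eq:param}
2p>\kappa,\qquad \theta^{-q}=o(n^{-3/4}),\qquad n\theta^{v-q}=o(b_n^v)\quad\text{for }v\in\{u,2p\}.
\end{equation}
Note that $\E\tW_0^v\le C\theta^{v-q}$ for $v\ge q$. Define
\[
V_k=\xi_k^2\tW_{k-1}^2+\xi_k(\xi_k+\tW_{k-1})\tW_kR_{k+1}.
\]

\begin{lem}\label{lem:V}
We have $\sum_{1\le k\le Kn}V_k=o_\P(b_n^2)$.
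\end{lem}

\begin{proof}
By subadditivity and \eqref{eq:param}, it suffices to show that $\E V_1^p\le C\theta^{2p-q}$. The factor $R_2$ is independent of the others and has a finite $p$th moment. Moreover $\xi_1\tW_0\tW_1\le\xi_1^2\tW_0^2+\tW_1^2$, and both terms on the right have $p$th moment at most $C\theta^{2p-q}$. It remains to bound $\E(\xi_1^2\tW_1)^p$. If $p=q$, it is at most $\theta^q\E\xi^{2q}$. If $p=1<q<2$, H\"older's inequality with $q'=q/(q-1)>q$ gives
\[
\E[\xi_1^2\tW_1]\le C(\E\tW_1^{q'})^{1/q'}\le C\theta^{2-q}.\qedhere
\]
\end{proof}

\subsection{Hitting times}
Let $-\infty\le i\le k<l$ with $k,l$ finite. Consider the walk reflected to the right at $S_i$ (not reflected if $i=-\infty$), started at $S_k$ and stopped at $S_l$. Erase its excursions from $S_k$ to the left. What remains is a walk reflected at $S_k$. By the gambler's ruin formula, the number $\Gamma$ of its steps from $S_k$ to $S_k+1$ is geometric on $\{1,2,\dots\}$ with mean $R_{k+1,l}$. By the strong Markov property, the erased time is
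\begin{equation}\label{eq:Theta}
\Theta=\sum_{m=1}^\Gamma G_m.
\end{equation}
Here the $G_m$ are i.i.d.\ and independent of the remaining path, and $G_m+1$ has the law of the passage time from $S_k$ to $S_k+1$.

\begin{lem}\label{lem:G}
We have $\Eo G_1=2W_{i+1,k}$. For finite $i$, $\var G_1\le4W_{i+1,k}^2+8Q_{i,k}$, where
\[
Q_{i,k}=\sum_{j=i+1}^k\xi_j(\xi_j+W_{i+1,j-1})W_{i+1,j}\Pi_{j+1,k}.
\]
\end{lem}

\begin{proof}
Let $i$ be finite. Write the mean and the variance of the passage time $\mathsf t_x$ from $x$ to $x+1$ as $1+2w_x$ and $4w_x^2+v_x$, so that $w_{S_i}=v_{S_i}=0$. For $x>S_i$ put $\varrho_x=(1-\omega_x)/\omega_x$. Then $\mathsf t_x-1$ is a sum of independent copies of $1+\mathsf t_{x-1}$, and the number of terms has mean $\varrho_x$ and variance $\varrho_x(1+\varrho_x)$. Hence
\[
w_x=\varrho_x(1+w_{x-1}),\qquad v_x=\varrho_x\big(v_{x-1}+4w_{x-1}^2+4(1+w_{x-1})^2\big).
\]
Since $\varrho_x=1$ at unmarked sites, we get $w_{S_j}=W_{i+1,j}$ and
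\[
v_{S_j}\le\rho_jv_{S_{j-1}}+8\rho_j\xi_j(\xi_j+W_{i+1,j-1})^2.
\]
Iterating gives $v_{S_k}\le8Q_{i,k}$. The mean for $i=-\infty$ follows by monotone convergence.
\end{proof}

Apply the erasure to the crossing from $S_{k-1}$ to $S_k$. The remaining path, shifted to the origin, is a reflected simple symmetric walk $Y^k$ stopped at $\xi_k$. Let $U_k(z)$ be its hitting time of $z\le\xi_k$, and put $U_k=U_k(\xi_k)$. The paths $Y^k$ are $\Po$-independent, with
\[
\Eo U_k(z)=z^2,\qquad \var U_k=\tfrac23(\xi_k^4-\xi_k^2).
\]
If the walk is reflected at $S_i$, where $i<k$ is finite, Lemma~\ref{lem:G} shows that the erased time has mean $2\xi_kW_{i+1,k-1}$ and variance at most $4\xi_k^2W_{i+1,k-1}^2+8\xi_kQ_{i,k-1}$.

Let $T_{i,l}$ be the passage time from $S_i$ to $S_l$ of the walk reflected at $S_i$. Sum the last bound over $k$, using $\sum_{k>j}\xi_k\Pi_{j+1,k-1}=R_{j+1}$ and $W_{i+1,j}\le W_j$. This gives
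\begin{equation}\label{eq:piece}
\var\Big[T_{i,l}-\sum_{k=i+1}^lU_k\Big]\le8\sum_{k=i+1}^lV_k\qquad\text{if }W_{i+1,j}\le\theta\text{ for all }i<j<l.
\end{equation}

\begin{lem}\label{lem:back}
The following events have $\PP$-probability tending to one.
\begin{itemize}
\item[(a)] For no $0\le j\le Kn/r$ does the walk visit $S_{(j-1)r}$ after $T_{S_{jr}}$.
\item[(b)] (For $\sigma>0$ and fixed $\eps>0$.) For no $1\le k\le Kn$ with $\xi_k>\eps a_n$ does the walk visit $S_k-\lceil\eps a_n\rceil$ after $T_{S_k}$.
\end{itemize}
\end{lem}

\begin{proof}
By the gambler's ruin formula, the quenched probability of the $j$th visit in (a) is at most $1\wedge(\Pi_{(j-1)r+1,jr}R_{jr+1})$. Its expectation is at most $C(\E\rho^p)^r$, and (a) follows.

The quenched probability of the $k$th visit in (b) is at most $1\wedge(\rho_kR_{k+1}/(\eps a_n))$. For any $\eta>0$, the failure probability is therefore at most
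\[
Kn\P[\xi\rho>\eta a_n^2]+Kn\P[\xi>\eps a_n]\,\E[1\wedge(\eta R/\eps^2)].
\]
Use \eqref{eq:tails} and $a_n^2\sim\sigma b_n$, and then let $\eta\to0$.
\end{proof}

\subsection{Traps}
Group the blocks into \emph{segments} $I_j=\{(j-1)r+1,\dots,jr\}$. We give the definitions for $I_1$. A subscript $j$ will denote the same quantity for $I_j$, and these quantities are i.i.d.\ in $j$. Put $\bW_k=W_{1,k}$ and
\[
\tau=\inf\{k\ge1:\bW_k>\theta\},\qquad D=2\bW_\tau R_{\tau+1,r}\one_{\{\tau<r\}}.
\]
Let $\hW_k=\bW_k$ for $k<\tau$ and $\hW_k=W_{\tau+1,k}$ for $k\ge\tau$. The segment is \emph{good} if $\hW_k\le\theta$ for all $k<r$. By \eqref{eq:param} and the strong Markov property,
\begin{equation}\label{eq:good}
\P[\tau<r]\le Cr\theta^{-q}=o(n^{-1/4}),\qquad \P[I_1\text{ is not good}]\le\P[\tau<r]^2=o(r/n).
\end{equation}
So the first $Kn/r$ segments are all good with probability tending to one.

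The variable $D$ is the depth of the trap in the segment. The next lemma gives its tail and shows that a deep trap does not share a segment with a long block.

\begin{lem}\label{lem:trap}
For all $x,\eps>0$:
\begin{itemize}
\item[(a)] $\P[D>t]\le Cr\Phi(t)$ for all $t>0$;
\item[(b)] $(n/r)\P[D>xb_n]\to c_*x^{-\kappa}$;
\item[(c)] $(n/r)\P\big[D>xb_n,\text{ and either }\bW_\tau>\eps b_n\text{ or }\max_{k\in I_1}\xi_k>\eps a_n\big]\to0$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{The case} (S1). Since $\P[D>t]\le r\P[2W_0R_1>t]$, all three claims follow from
\begin{equation}\label{eq:WR}
\P[W_0R_1>t]=o(\Phi(t)).
\end{equation}
Decreasing $\gamma$, we may assume that $\kappa<\gamma<2\kappa$, and then $\E R^\gamma<\infty$. Given $\eta>0$, use (S1) and Potter's bounds \cite[Theorem 1.5.6]{BGT} to choose $t_0$ such that
\[
\P[\xi\rho>t/z]\le2\eta(z^q+z^\gamma)\Phi(t)\qquad\text{whenever }t,\,t/z\ge t_0.
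\]
For any $J>0$ independent of $(\xi,\rho)$ and any $t\ge t_0$, we get
\[
\P[\xi\rho J>t]\le\big(2\eta\Phi(t)+(t_0/t)^\gamma\big)\E[J^q+J^\gamma].
\]
Choose $w<1$ with $\E\rho^q<w^q$ and $\E\rho^\gamma<w^\gamma$, and put $J_j=\Pi_{-j+1,0}R_1/((1-w)w^j)$. If $W_0R_1>t$, then $\xi_{-j}\rho_{-j}J_j>t$ for some $j\ge0$. As $\sum_j\E[J_j^q+J_j^\gamma]<\infty$ and $t^{-\gamma}=o(\Phi(t))$, a union bound proves \eqref{eq:WR}.

\emph{The cases in which \eqref{eq:K} holds.} Let $\F_k=\sigma((\xi_i,\rho_i):1\le i\le k)$. Since $\E\rho^\alpha=1$,
\[
\E[\bW_k^\alpha\mid\F_{k-1}]=\bW_{k-1}^\alpha+\psi(\bW_{k-1}).
\]
The function $\psi$ is continuous, and $0\le\psi(w)\le C(1+w^{(\alpha-1)^+})$. For $\alpha\le1$ this bound follows from subadditivity. For $\alpha>1$ it follows from $(\xi+w)^\alpha-w^\alpha\le2(\xi^\alpha+\xi w^{\alpha-1})$ and $\xi\ge1$.

The variables $\bW_k$ increase in distribution to $W$. Hence the $\psi(\bW_k)$ are uniformly integrable and their means tend to $\bar\psi=\E\psi(W)$. Consequently, for stopping times $\varsigma\le r$ such that $\varsigma/r\to1$ in probability,
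\begin{equation}\label{eq:OST}
\E\bW_\varsigma^\alpha=\sum_{k=1}^r\E[\psi(\bW_{k-1});\varsigma\ge k]\sim r\bar\psi.
\end{equation}
Taking $\varsigma=\tau\wedge r$ gives
\begin{equation}\label{eq:upper}
\E[\bW_\tau^\alpha;\tau<r]\le(1+o(1))r\bar\psi.
\end{equation}

Next put $r'=r-\lfloor\sqrt r\rfloor$, $\theta'=b_n^{9/10}$ and
\[
\G=\Big\{\tau\le r',\ \bW_\tau\le\theta',\ \max_{k\le\tau}\xi_k\le\eps a_n\Big\},\qquad
\varsigma=\tau\wedge r'\wedge\inf\{k\ge1:\xi_k>\eps a_n\}.
\]
By \eqref{eq:tails} and \eqref{eq:good}, formula \eqref{eq:OST} applies to $\varsigma$. On $\G$ we have $\varsigma=\tau$. Off $\G$ there are two possibilities. Either $\varsigma=r'$ and $\bW_{r'}\le\theta$, or $\bW_{\varsigma-1}\le\theta$ and $(\xi_\varsigma,\rho_\varsigma)$ lies in
\[
\mathcal E=\{(y,z):y>\eps a_n\text{ or }yz(1+\theta)>\theta'\}.
\]
By \eqref{eq:KG}, $\E\tW_0^\alpha=O(\log n)$. Summing over the possible values of $\varsigma$, we obtain
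\[
\E[\bW_\varsigma^\alpha;\G^c]\le C\log n+Cr\,\E\big[(\xi\rho)^\alpha+\rho^\alpha\log n;\ (\xi,\rho)\in\mathcal E\big].
\]
For some $\delta>0$ and all large $n$, the event $(\xi,\rho)\in\mathcal E$ implies $\xi\vee\rho>n^\delta$. By \eqref{eq:K},
\[
\E[\rho^\alpha;\xi>n^\delta]\le Cn^{-\alpha\delta},\qquad \E[\rho^\alpha;\rho>n^\delta]=o(1/\log n).
\]
Thus $\E[\bW_\varsigma^\alpha;\G^c]=o(r)$. Together with \eqref{eq:OST} and \eqref{eq:upper}, this yields
\begin{equation}\label{eq:mass}
\E[\bW_\tau^\alpha;\G]\sim r\bar\psi,\qquad \E[\bW_\tau^\alpha;\tau<r,\G^c]=o(r).
\end{equation}

The event $\G$ belongs to $\F_\tau$. Given $\F_\tau$, on $\{\tau<r\}$, the variable $R_{\tau+1,r}$ has the law of $R_{1,m}$ with $m=r-\tau$. Since $\P[R>t]\le Ct^{-\alpha}$, \eqref{eq:upper} gives $\P[D>t]\le Crt^{-\alpha}$, which implies (a). In the same way \eqref{eq:mass} gives
\begin{equation}\label{eq:offG}
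\P[D>xb_n,\G^c]=o(rb_n^{-\alpha}).
\end{equation}
On $\G$ we have $m\ge\lfloor\sqrt r\rfloor$ and $t:=xb_n/(2\bW_\tau)\in[xb_n^{1/10}/2,xb_n]$. Since $\P[R_1-R_{1,m}>1]\le C(\E\rho^q)^m$, we have $\P[R_{1,m}>t]\sim C_Rt^{-\alpha}$ uniformly in this range of $m$ and $t$. Therefore
\[
\P[D>xb_n,\G]\sim2^\alpha C_R(xb_n)^{-\alpha}r\bar\psi=c_0\,r(xb_n)^{-\alpha}.
\]
This proves (b), because $nb_n^{-\alpha}=1$ under (C) and (D), while $nb_n^{-\alpha}\to0$ under (S2).

Finally, for large $n$, on $\G$ the event in (c) requires $\xi_k>\eps a_n$ for some $\tau<k\le r$. This has probability at most $\P[\tau<r]\,r\P[\xi>\eps a_n]=o(r/n)$. With \eqref{eq:offG}, this proves (c).
\end{proof}

Put $\nu_n=n\P[\xi^2/b_n\in\cdot\,]+(n/r)\P[D/b_n\in\cdot\,]$ on $(0,\infty)$. By \eqref{eq:tails} and Lemma~\ref{lem:trap},
\[
\nu_n(x,\infty)\to\nu(x,\infty),\qquad \nu_n(x,\infty)\le Cn\Phi(xb_n).
\]
Karamata's theorem and Potter's bounds then give, for $v>\kappa$ and $\eps>0$,
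\begin{equation}\label{eq:kar}
\limsup_n\int_{(0,\eps]}z^v\,\nu_n(\ud z)\le C\eps^{v-\kappa},\qquad \int_{(\eps,\infty)}\chi\,\ud\nu_n\to\int_\eps^\infty\chi\,\ud\nu,
\end{equation}
with $C$ independent of $\eps$. In particular,
\begin{equation}\label{eq:squares}
\sum_{k\le Kn}\xi_k^4+\sum_{j\le Kn/r}D_j^2=O_\P(b_n^2).
\end{equation}

\subsection{Convergence of random measures}
The following criterion is standard in the theory of exchangeability; see \cite{Ald}.

\begin{lem}\label{lem:rep}
Let $Y_n^1,Y_n^2,\dots$ be conditionally i.i.d.\ copies of $Y_n$ given $\omega$, and let $Y^1,Y^2,\dots$ be conditionally i.i.d.\ copies of $Y$ given $N$. Then $Y_n\wq Y$ if and only if $(Y_n^1,\dots,Y_n^d)\Rightarrow(Y^1,\dots,Y^d)$ for every $d$.
\end{lem}

\begin{proof}
Necessity follows from the continuity of $\mu\mapsto\mu^{\otimes d}$. For sufficiency, the case $d=1$ gives tightness of the mean measures, and hence of the random measures, by Markov's inequality and Prokhorov's theorem. The moments $\E\prod_{i\le d}\int f_i\,\ud\mu$, for bounded continuous $f_i$, determine the law of a random probability measure $\mu$. So all limit points coincide.
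\end{proof}

Therefore the continuous mapping theorem and the approximation theorem \cite[Theorem 3.2]{Bil} hold for $\wq$, with errors measured in annealed probability.

\section{Convergence along the marked sites}\label{sec:marked}

Set $h_n=0$ if $\kappa<1$. Write $[t]=r\lfloor nt/r\rfloor$ and
\[
L_n(t)=\frac{S_{[t]}}{m_n},\qquad M_n(t)=\frac{T_{S_{[t]}}-\Eo T_{S_{[t]}}}{b_n},\qquad A_n(t)=\frac{\Eo T_{S_{[t]}}-[t]h_n}{b_n},
\]
and $Z_n=M_n+A_n$.

\subsection{Coupling}
Let $\bT_j$ be the crossing time from $S_{(j-1)r}$ to $S_{jr}$ after erasing the excursions to the left of $S_{(j-1)r}$. This erasure does not change the paths $Y^k$, $k\in I_j$. By \eqref{eq:Theta} and Lemma~\ref{lem:G}, the erased time has quenched mean at most $2W_{(j-1)r}R_{(j-1)r+1}$. The sum of these means over $j\le Kn/r$ has $p$th moment $O(\sqrt n)$, which is $o(b_n^p)$ because $2p>\kappa$. Hence
\begin{equation}\label{eq:barrier}
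\Eo\max_{l\le Kn/r}\Big|T_{S_{lr}}-\sum_{j\le l}\bT_j\Big|=o_\P(b_n).
\end{equation}

\begin{lem}\label{lem:coupling}
On an extension of the probability space there are variables $e_{n,j}$, each standard exponential under $\Po$, with the following properties. The families $(e_{n,j},(Y^k)_{k\in I_j})$, $j\ge1$, are $\Po$-independent, and
\[
\sup_{t\le K}\Big|b_nM_n(t)-\sum_{k\le[t]}(U_k-\xi_k^2)-\sum_{j\le[t]/r}D_j(e_{n,j}-1)\Big|=o_\PP(b_n).
\]
\end{lem}

\begin{proof}
We work in the first segment and write $e=e_{n,1}$. The other segments are treated in the same way, with independent auxiliary randomness. If $\tau\ge r$, let $e$ be independent of everything else.

If $\tau<r$, split $\bT_1$ at the hitting time of $S_\tau$ and erase the later excursions to the left of $S_\tau$. This gives
\[
\bT_1=T_{0,\tau}+T_{\tau,r}+\Theta.
\]
Here $\Theta$ is given by \eqref{eq:Theta} with $(i,k,l)=(0,\tau,r)$, so $\Eo\Theta=D$. Put $\bar R=R_{\tau+1,r}\ge1$. If $\bar R>1$, the geometric variable $\Gamma$ can be realised as $\lceil e/g\rceil$, where $g=-\log(1-1/\bar R)$ and $1/g\in[\bar R-1,\bar R]$. If $\bar R=1$, then $\Gamma=1$ and we take $e$ independent. In both cases $|\Gamma-\bar Re|\le1+e$. Since
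\[
\Theta-De=\sum_{m\le\Gamma}(G_m-2\bW_\tau)+2\bW_\tau(\Gamma-\bar Re),
\]
Lemma~\ref{lem:G} gives $\Eo(\Theta-De)^2\le C\bar R(\bW_\tau^2+Q_{0,\tau})$.

For $k<\tau$ we have $\bW_k\le\tW_k$ and $\Pi_{k+1,\tau}\bar R\le R_{k+1}$. So the $k$th term of $\bar RQ_{0,\tau}$ is at most $V_k$. The last term equals $\frac12D\xi_\tau(\xi_\tau+\bW_{\tau-1})$, and $\xi_\tau\bW_{\tau-1}\le V_\tau^{1/2}$. Put $F=(\bW_\tau+\xi_\tau^2+V_\tau^{1/2})\one_{\{\tau<r\}}$.

In a good segment, \eqref{eq:piece} applies to $T_{0,\tau}$ and $T_{\tau,r}$, or to $\bT_1$ itself if $\tau\ge r$. Thus, for every good segment,
\[
\var\Big[\bT_j-\sum_{k\in I_j}U_k-D_je_{n,j}\Big]\le C\Big(\sum_{k\in I_j}V_k+D_jF_j\Big).
\]
The variables on the left are $\Po$-independent. By Kolmogorov's inequality, \eqref{eq:good}, \eqref{eq:barrier} and Lemma~\ref{lem:V}, it remains to show that $\sum_{j\le Kn/r}D_jF_j=o_\P(b_n^2)$.

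Since $\bW_\tau\le D/2$ on $\{\tau<r\}$, \eqref{eq:squares} and Lemma~\ref{lem:V} give $\sum_jF_j^2=O_\P(b_n^2)$. By the Cauchy--Schwarz inequality and \eqref{eq:kar}, the terms with $D_j\le\eps b_n$ are negligible as $n\to\infty$ and then $\eps\to0$. For fixed $\eps$, the number of remaining terms is tight, and in each of them $D_j=O_\P(b_n)$. By Lemma~\ref{lem:trap}(c), Lemma~\ref{lem:V} and $a_n^2=O(b_n)$, the largest $F_j$ among these terms is $o_\P(b_n)$.
\end{proof}

\subsection{The quenched means}
For $k>\tau$ we have $\bW_{k-1}=\bW_\tau\Pi_{\tau+1,k-1}+\hW_{k-1}$. Therefore
\begin{equation}\label{eq:mean}
\Eo\bT_1=\sum_{k=1}^r\xi_k^2+D+\sum_{k=1}^r2\xi_k\hW_{k-1}.
\end{equation}
In a good segment the last sum equals
\[
H=\sum_{k=1}^r2\xi_k(\hW_{k-1}\wedge\theta).
\]
For $\kappa=1$ we define
\begin{equation}\label{eq:h}
h_n=\E[\xi^2\wedge b_n]+r^{-1}\E[D\wedge b_n]+r^{-1}\E H.
\end{equation}
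The first two terms are at most $C\int_0^{b_n}\Phi(t)\,\ud t=n^{o(1)}$. The third is at most $2\E\xi\,\E\tW_0$, which is $O(\theta^\delta)$ for every $\delta>0$. Hence $1\le h_n\le n^{o(1)}$ for large $n$. Also $nh_n/b_n\ge\int\chi\,\ud\nu_n\to\infty$, by \eqref{eq:kar}. It follows that
\begin{equation}\label{eq:hprop}
rh_n=o(b_n)\ \text{ for all }\kappa,\qquad nh_n/b_n\to\infty\ \text{ for }\kappa\ge1.
\end{equation}

\begin{lem}\label{lem:means}
We have
\[
\sup_{t\le K}\Big|A_n(t)-\frac1{b_n}\Big(\sum_{k\le[t]}\xi_k^2+\sum_{j\le[t]/r}D_j\Big)+\frac{[t]}n\int\chi\,\ud\nu_n\Big|\overset{\P}{\to}0.
\]
\end{lem}

\begin{proof}
By \eqref{eq:barrier}, \eqref{eq:mean} and \eqref{eq:good}, we only have to deal with the $H_j$ and with the centring. If $\kappa<1$, then $u<1$ and
\[
\E\Big(\sum_{j\le Kn/r}H_j\Big)^u\le Cn\,\E\xi^u\,\E\tW_0^u=o(b_n^u),
\]
which completes the proof in this case.

Let $\kappa\ge1$, so that $1<u<2$. We claim that
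\begin{equation}\label{eq:Hu}
\E|H-\E H|^u\le Cr\theta^{u-q}.
\end{equation}
Let $\varsigma$ be a bounded stopping time, and let $w\ge0$ be independent of the pairs after $\varsigma$. By Minkowski's inequality and $(\theta\wedge z)^u\le\theta^{u-q}z^q$,
\begin{equation}\label{eq:mink}
\E\Big(\sum_{k>\varsigma}\xi_k\big(\theta\wedge(w\Pi_{\varsigma+1,k-1})\big)\Big)^u\le\theta^{u-q}\,\E\xi^u\,\E w^q\Big(\sum_{i\ge0}(\E\rho^q)^{i/u}\Big)^u\le C\theta^{u-q}\E w^q.
\end{equation}
Put $H^*=\sum_{k=1}^r2\xi_k(\bW_{k-1}\wedge\theta)$. Then $H^*-H$ is non-negative and at most twice the sum in \eqref{eq:mink}, with $\varsigma=\tau\wedge r$ and $w=\bW_\tau\one_{\{\tau<r\}}$. As $\E w^q\le r\E W^q$, we get $\E(H^*-H)^u\le Cr\theta^{u-q}$.

Now replace $(\xi_k,\rho_k)$ by an independent copy, and mark the resulting quantities with primes. This changes $H^*$ by at most
\[
2(\xi_k+\xi_k')\tW_{k-1}+2\sum_{i>k}\xi_i\big(\theta\wedge((\bW_k+\bW_k')\Pi_{k+1,i-1})\big).
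\]
By \eqref{eq:mink}, this has $u$th moment at most $C\theta^{u-q}$. By Jensen's inequality, so does each increment $d_k$ of the martingale $\E[H^*\mid\F_k]$. The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum d_k|^u\le2\sum\E|d_k|^u$ for martingale differences and $1\le u\le2$. This proves \eqref{eq:Hu}.

The same inequality, Doob's inequality and \eqref{eq:param} now give
\[
\max_{l\le Kn/r}\Big|\sum_{j\le l}(H_j-\E H)\Big|=o_\P(b_n).
\]
For $\kappa=1$ the lemma follows from the definition \eqref{eq:h}. For $\kappa>1$ we have $h=\E\xi^2+2\E\xi\,\E W$, so $rh=\E\,\Eo T_{S_r}$. By \eqref{eq:mean} and \eqref{eq:good},
\[
0\le rh-r\E\xi^2-\E D-\E H=2\E[W_0R_{1,r}]+\E\sum_{\tau<k\le r}2\xi_k(\hW_{k-1}-\theta)^+\le C+Cr^2\theta^{1-2q}.
\]
After multiplication by $n/r$, the right-hand side is $O(\sqrt n)+o(\theta)=o(b_n)$, by \eqref{eq:param}.
\end{proof}

\subsection{The joint limit}
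Interpolate $Y^k$ linearly and keep it constant after time $U_k$. Put
\[
\mathbf Y_k=\big(\xi_k^{-1}Y^k(\xi_k^2\,\cdot),\,U_k/\xi_k^2\big),\qquad \mathbf B_i=\big(|B_i(\cdot\wedge2\vartheta_i)|,\,2\vartheta_i\big).
\]
These are elements of $C[0,\infty)\times\R$. Define
\[
\Lambda_n=\sum_{j\ge1}\sum_{k\in I_j}\delta_{(jr/n,\ \xi_k/a_n,\ \mathbf Y_k)},\qquad \Lambda=\sum_i\delta_{(s_i,x_i,\mathbf B_i)}.
\]
Point measures carry the Polish topology of vague convergence, in which a set counts as bounded if the first coordinate is bounded and the second is bounded away from zero.

\begin{prop}\label{prop:joint}
We have $(\Lambda_n,(L_n,M_n,A_n))\wq(\Lambda,(L,M,A))$, where the triple is an element of $\D([0,\infty),\R^3)$ with the $J_1$ topology.
\end{prop}

\begin{proof}
Fix $x,\eps>0$. A segment contains a block with $\xi_k>xa_n$ with probability $(r/n)(x^{-\beta}+o(1))$, or $o(r/n)$ in a light environment. It contains two such blocks with probability $o(r/n)$. By Lemma~\ref{lem:trap}(c), the probability that it contains such a block and has $D>\eps b_n$ is also $o(r/n)$.

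The segments are i.i.d. By Lemma~\ref{lem:trap}(b) and the Poisson limit theorem for triangular arrays \cite[Proposition 3.21]{Res}, the points $(jr/n,\xi_k/a_n)$, $k\in I_j$, and the points $(jr/n,D_j/b_n)$ converge jointly to the independent processes $N_1$ and $N_2$.

With probability tending to one, the points in a given bounded set come from distinct segments. Their marks $\mathbf Y_k$ and $e_{n,j}$ are then $\Po$-independent. The $e_{n,j}$ are exponential. The law of $\mathbf Y_k$ depends only on $\xi_k$ and, by Donsker's theorem, tends to that of $\mathbf B_1$ as $\xi_k\to\infty$. The same is true for $d$ conditionally independent copies of the marks. By Lemma~\ref{lem:rep},
\[
\Big(\Lambda_n,\sum_j\delta_{(jr/n,D_j/b_n,e_{n,j})}\Big)\wq\Big(\Lambda,\sum_j\delta_{(s'_j,y_j,e_j)}\Big).
\]

Replace $M_n$ and $A_n$ by the sums in Lemmas~\ref{lem:coupling} and~\ref{lem:means}. For $\eps\in(0,1)$, keep only the terms with $\xi_k^2>\eps b_n$ or $D_j>\eps b_n$, and restrict the integral of $\chi$ to $(\eps,\infty)$. If $\beta<1$, keep in $L_n$ only the terms with $\xi_k>\eps a_n$. Otherwise $L_n$ tends to the identity locally uniformly in probability, by the weak law of large numbers $S_n/m_n\to1$ and monotonicity.

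The points of $N$ have distinct time coordinates. By the continuous mapping theorem and \eqref{eq:kar}, the truncated triple therefore converges, jointly with $\Lambda_n$, to the correspondingly truncated version of $(L,M,A)$. The latter tends to $(L,M,A)$ locally uniformly in probability as $\eps\to0$.

It remains to bound the discarded terms on $[0,K]$.
\begin{itemize}
\item For $M_n$ they form two sums, each of centred $\Po$-independent variables. The expected quenched variance of each is at most $CK\int_{(0,\eps]}z^2\,\nu_n(\ud z)$.
\item For $A_n$ with $\kappa\ge1$ they form two sums of centred $\P$-independent variables, with the same bound on the variance.
\item For $A_n$ with $\kappa<1$ they are non-negative, with total mean at most $K\int_{(0,\eps]}z\,\nu_n(\ud z)$.
\item For $L_n$ with $\beta<1$ they are non-negative, with total mean at most $Kn\E[\xi;\xi\le\eps a_n]/a_n$. This tends to $K\beta\eps^{1-\beta}/(1-\beta)$.
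\end{itemize}
By \eqref{eq:kar} and the inequalities of Kolmogorov and Markov, these errors vanish uniformly in probability as $n\to\infty$ and then $\eps\to0$. The approximation theorem completes the proof.
\end{proof}

\section{Absence of a strong limit}\label{sec:absence}

The argument uses the mixing property of limit theorems, in the sense of R\'enyi \cite{Ren}.

\begin{proof}[Proof of Theorem~\ref{thm:nostrong}]
Let $\mu_n=\Po[M_n(1)\in\cdot\,]$ and $\mu=\P_N[M(1)\in\cdot\,]$. By Proposition~\ref{prop:joint}, $\mu_n\Rightarrow\mu$ and $M_n(r/n)\to0$ in $\PP$-probability. Together with \eqref{eq:barrier}, this shows that the Prokhorov distance between $\mu_n$ and the quenched law of
\[
b_n^{-1}\sum_{2\le j\le n/r}(\bT_j-\Eo\bT_j)
\]
tends to zero in probability. This last law depends only on $(\xi_k,\lambda_k)_{k>r}$. Every event in the environment can be approximated by events that involve finitely many pairs. Hence $\mu_n\Rightarrow\mu$ also under $\P[\,\cdot\mid\mathcal A]$, for any event $\mathcal A$ of positive probability.

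Let $\mathcal S\subset\mathcal M_1(\R)$ be the support of the law of $\mu$, and let $\mathcal O$ be an open set that meets $\mathcal S$. The event $\mathcal A=\{\mu_n\notin\mathcal O\text{ for all }n\ge n_0\}$ is null, since otherwise the portmanteau theorem under $\P[\,\cdot\mid\mathcal A]$ would give $\P[\mu\in\mathcal O]=0$. Using a countable base, we conclude that for almost every $\omega$ each element of $\mathcal S$ is a limit point of $(\mu_n)$.

Suppose that for one such $\omega$ a normalisation of $T_n$ has a non-degenerate limit. Each $\mu_n$ is the law of an affine function of $T_{S_{[1]}}$, and $S_{[1]}\to\infty$. By the convergence of types theorem, all non-degenerate elements of $\mathcal S$ are then of the same type. Almost surely $\mu$ belongs to $\mathcal S$, is non-degenerate and has a finite third moment. So its skewness is almost surely constant.

Let $(z_l)$ list the weights $\sigma x_i^2$ and $y_j$ that appear in $M(1)$. The third cumulants of $2\vartheta_1$ and $e_1$ are $16/15$ and $2$. Hence the skewness of $\mu$ is positive and at most $C\max_lz_l/(\sum_lz_l^2)^{1/2}$. For every $m$, with positive probability no weight exceeds $2$ and at least $m$ weights exceed $1$. The skewness therefore takes arbitrarily small positive values, a contradiction.
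\end{proof}

\section{Proofs of the weak quenched limit laws}\label{sec:proofs}

\subsection{Preliminaries}
Apply Skorokhod's representation theorem to $d$ conditionally independent copies of the objects in Proposition~\ref{prop:joint}. Extend the new space so that, for each $n$, it also carries the environment and the $d$ walks. By Lemma~\ref{lem:rep}, it is enough to prove, for each copy separately, that the functional under study converges in probability to the asserted function of $(\Lambda,L,M,A)$.

We thus assume that the convergence in Proposition~\ref{prop:joint} is almost sure. Passing to subsequences, we may also assume that the events of Lemma~\ref{lem:back} hold eventually, for all integer $K$ and rational $\eps$, and that $S_{-r}/m_n\to0$.

Suppose that $\beta<1$, so that $\kappa<1$ and $h_n=0$. Fix a point $(s_i,x_i)$ of $N_1$. Since $\Lambda_n\to\Lambda$, there are indices $j$ and $k\in I_j$, depending on $n$, such that
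\[
jr/n\to s_i,\qquad \xi_k/a_n\to x_i,\qquad \mathbf Y_k\to\mathbf B_i.
\]
The jump of $L_n$ at $jr/n$ does not vanish. By $J_1$ convergence, the left limit and the value of $(L_n,M_n,A_n)$ at $jr/n$ therefore converge to those of $(L,M,A)$ at $s_i$. The jumps of $L$, $Z$ and $A$ at $s_i$ are $x_i$, $2\sigma x_i^2\vartheta_i$ and $\sigma x_i^2$. These are also the limits of $\xi_k/a_n$, $U_k/b_n$ and $\xi_k^2/b_n$. Writing $\Sigma=T_{S_{jr}}-T_{S_{(j-1)r}}-U_k\ge0$, we obtain
\begin{equation}\label{eq:block}
S_{jr}-S_{(j-1)r}-\xi_k=o(a_n),\qquad \Sigma=o(b_n),\qquad \Eo\Sigma=o(b_n).
\end{equation}
In particular,
\begin{equation}\label{eq:ends}
\Big(\frac{S_{k-1}}{a_n},\frac{S_k}{a_n},\frac{T_{S_{k-1}}}{b_n},\frac{T_{S_k}}{b_n}\Big)\to\big(L(s_i-),L(s_i),Z(s_i-),Z(s_i)\big).
\end{equation}

\subsection{Hitting times}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
It suffices to show that $(T_{g_n}-\Eo T_{g_n})/b_n$ has the stated limit for every integer sequence $g_n\sim m_n$. Indeed, any subsequence of $(c_n)$ has a strictly increasing further subsequence, and along it we can take $g_{c_n}=n$.

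Suppose first that we are not in the case $\beta<1$. Choose $j$ with $S_{(j-1)r}<g_n\le S_{jr}$ and put $s=jr/n$. Then $s\to1$, and $(M,A)$ is almost surely continuous at $1$. The variable $T_{g_n}-T_{S_{(j-1)r}}$ lies between $0$ and $b_n(Z_n(s)-Z_n(s-))+rh_n$. Its quenched mean lies between $0$ and $b_n(A_n(s)-A_n(s-))+rh_n$. By \eqref{eq:hprop}, both are $o(b_n)$. Since $M_n(s-)\to M(1)$, the claim follows.

Now let $\beta<1$. Almost surely $\zeta=s_i$ for some $i$, and $L(s_i-)<1<L(s_i)$. Let $k$ and $j$ be as in \eqref{eq:block}. By \eqref{eq:ends}, for large $n$ the site $g_n$ lies in block $k$, and $z=g_n-S_{k-1}$ satisfies
\[
z/\xi_k\to z_0=(1-L(\zeta-))/x_i\in(0,1).
\]
Moreover,
\[
0\le T_{g_n}-T_{S_{(j-1)r}}-U_k(z)\le\Sigma.
\]
Since $\mathbf Y_k\to\mathbf B_i$ and $|B_i|$ exceeds the level $z_0$ immediately after hitting it, $U_k(z)/\xi_k^2$ converges to the hitting time $\mathsf h$ of $z_0$ by $|B_i|$. Using $\Eo U_k(z)=z^2$ and \eqref{eq:block}, we get
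\[
(T_{g_n}-\Eo T_{g_n})/b_n\to M(\zeta-)+\sigma x_i^2(\mathsf h-z_0^2).
\]
Under $\P_N$, the variable $\mathsf h$ is independent of $M(\zeta-)$ and has the law of $2z_0^2\vartheta_0$. This is the asserted limit.
\end{proof}

\subsection{The position: $\kappa<1$}

\begin{proof}[Proof of Theorem~\ref{thm:X1}]
Since $Z$ is strictly increasing and unbounded, $Z^{\leftarrow}$ is continuous and $Z_n^{\leftarrow}\to Z^{\leftarrow}$ locally uniformly. If $Z_n^{\leftarrow}(t)=lr/n$, then $T_{S_{(l-1)r}}\le b_nt<T_{S_{lr}}$. By Lemma~\ref{lem:back}(a), $S_{(l-2)r}\le X_{b_nt}\le S_{lr}$. Hence, whenever $t_n\to t$ and $s=Z^{\leftarrow}(t)$,
\begin{equation}\label{eq:sandwich}
L(s-)\le\liminf_n\frac{X_{b_nt_n}}{m_n}\le\limsup_n\frac{X_{b_nt_n}}{m_n}\le L(s),
\end{equation}
with $L(0-)=0$. If $L$ is continuous at $s$, this gives
\begin{equation}\label{eq:cc}
X_{b_nt_n}/m_n\to\X(t).
\end{equation}
When $\beta<1$ and $\sigma=0$, the processes $L$ and $Z$ are independent. For each fixed $t$, $L$ is then almost surely continuous at $Z^{\leftarrow}(t)$, which proves the last assertion of the theorem.

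In the other cases we prove \eqref{eq:cc} for all convergent sequences $t_n$. This implies both that $\X$ is continuous and that the convergence is locally uniform. Only the case $\beta<1$, $\sigma>0$, $s=s_i$ is left, and there $Z(s_i-)\le t\le Z(s_i)$. Let $k$ be as in \eqref{eq:block}. By passing to subsequences, we may assume that one of the following three cases holds for all $n$.

If $b_nt_n<T_{S_{k-1}}$, then $t=Z(s_i-)$ by \eqref{eq:ends}, and $X_{b_nt_n}\le S_{k-1}$. Together with \eqref{eq:sandwich}, this gives the limit $L(s_i-)=\X(t)$.

If $b_nt_n\ge T_{S_k}$, then $t=Z(s_i)$. By Lemma~\ref{lem:back}(b), $X_{b_nt_n}\ge S_k-o(a_n)$. Together with \eqref{eq:sandwich}, this gives the limit $L(s_i)=\X(t)$.

If $T_{S_{k-1}}\le b_nt_n<T_{S_k}$, then
\[
(X_{b_nt_n}-S_{k-1})^+=Y^k(v_n),\qquad 0\le\lfloor b_nt_n\rfloor-T_{S_{k-1}}-v_n\le\Sigma,
\]
where $v_n$ is the number of unerased steps made since $T_{S_{k-1}}$. By \eqref{eq:block} and \eqref{eq:ends}, $v_n/\xi_k^2\to(t-Z(s_i-))/(\sigma x_i^2)$. By \eqref{eq:sandwich}, $(S_{k-1}-X_{b_nt_n})^+=o(a_n)$. Now \eqref{eq:cc} follows from $\mathbf Y_k\to\mathbf B_i$.
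\end{proof}

\subsection{The position: $1\le\kappa<2$}
We use the following inversion theorem \cite[Theorem 13.7.1]{Whi}. Let $f_n\in\D$ be non-decreasing and unbounded with $f_n(0)=0$, and let $\gamma_n\to\infty$. If $\gamma_n(f_n-{\rm id})\to f$ in $M_1$ and $f(0)=0$, then $\gamma_n(f_n^{\leftarrow}-{\rm id})\to-f$ in $M_1$.

\begin{proof}[Proof of Theorem~\ref{thm:X2}]
Take $f_n(t)=T_{S_{[t]}}/(nh_n)$ and $\gamma_n=nh_n/b_n$. By \eqref{eq:hprop}, $\gamma_n\to\infty$ and $\gamma_n(f_n-{\rm id})-Z_n\to0$ uniformly. Since $Z_n\to Z$ in $J_1$, and hence in $M_1$,
\begin{equation}\label{eq:inv}
\Big(\frac{h_n}{b_n}\big(nf_n^{\leftarrow}(t)-nt\big)\Big)_{t\ge0}\to-Z\qquad\text{in }M_1.
\end{equation}
In particular $f_n^{\leftarrow}\to{\rm id}$ locally uniformly.

If $nf_n^{\leftarrow}(t)=lr$, then $T_{S_{(l-1)r}}\le nh_nt<T_{S_{lr}}$. By Lemma~\ref{lem:back}(a), $S_{(l-2)r}\le X_{nh_nt}\le S_{lr}$. Therefore, for large $n$,
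\[
\sup_{t\le K}\big|X_{nh_nt}-nf_n^{\leftarrow}(t)\E\xi\big|\le2r\E\xi+\max_{-r\le k\le2Kn}|S_k-k\E\xi|.
\]
Since $\E\xi^u<\infty$ and $1<u<2$, the inequalities of von Bahr--Esseen and Doob show that the right-hand side is $O_\P(n^{1/u})$. As $u>\kappa$ and $h_n=n^{o(1)}$, this is $o_\P(b_n/h_n)$. The theorem follows from \eqref{eq:inv}.
\end{proof}

\end{document}
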